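\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Duality and stability for the Monge-Amp\`ere eigenvalue]{A dual variational formula and sharp stability for the Monge-Amp\`ere eigenvalue on general bounded convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Monge-Amp\`ere eigenvalue of a bounded convex domain in $\R^n$ is the maximum of a weighted $L^{1/(n+2)}$ mean of $\det D^2v/|v|^n$ over convex functions $v$ vanishing on the boundary. The exponent $1/(n+2)$ is optimal on every domain, and we find all maximizers. We also add a sharp remainder term to the Rayleigh principle, and deduce a stability estimate with optimal leading constant. The eigenfunction is shown to depend in a Lipschitz way on the equation and on the domain. As an application, we prove the local form of Le's simplex and cube conjectures in all dimensions.
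\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

\subsection{The Monge-Amp\`ere eigenvalue problem}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded open convex domain. Let $\K(\Omega)$ be the set of nonzero convex functions $v\in C(\overline\Omega)$ that vanish on $\p\Omega$. We write $Mv$ for the Monge-Amp\`ere measure of $v$, and set
\[
E(v)=\int_\Omega|v|\,dMv,\qquad R(v)=\frac{E(v)}{\int_\Omega|v|^{n+1}\,dx},\qquad \lambda[\Omega]=\inf_{v\in\K(\Omega)}R(v).
\]
The eigenvalue problem
\begin{equation}\label{EP}
\det D^2u=\lambda|u|^n\quad\text{in }\Omega,\qquad u=0\quad\text{on }\p\Omega
\end{equation}
was solved on smooth, uniformly convex domains by Lions \cite{Li}, and Tso \cite{T} identified the eigenvalue with the infimum of $R$. Le \cite[Theorem 1.1]{L1} removed all smoothness assumptions on the domain. His theorem says that:
\begin{itemize}
\item $c(n)\leq\lambda[\Omega]|\Omega|^2\leq C(n)$;
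\item (\ref{EP}) with $\lambda=\lambda[\Omega]$ has a solution $u\in\K(\Omega)\cap C^\infty(\Omega)$;
\item the eigenpair is unique up to positive multiples of $u$;
\item $\lambda[\cdot]$ is continuous in the Hausdorff distance.
\end{itemize}
He later proved that $u$ is globally Lipschitz \cite{L2}. Extensions to general measures are due to Lu-Zeriahi \cite{LZ} and Le \cite{L4}.

The Rayleigh quotient bounds $\lambda[\Omega]$ only from above. The usual lower bound, which goes back to Lions, needs a pointwise inequality $\det D^2v\geq\Lambda|v|^n$. Moreover, the uniqueness and continuity assertions carry no rate for the eigenfunction. In this paper we replace the pointwise inequality by an optimal integral one, and we make these two assertions quantitative, with sharp rates.

For $v\in\K(\Omega)$, let $D^2v$ be its Aleksandrov Hessian, which exists almost everywhere. For $s>0$ put
\[
q_v=\frac{\det D^2v}{|v|^n},\qquad d\mu_v=\frac{|v|^{n+1}\,dx}{\int_\Omega|v|^{n+1}\,dx},\qquad A_s(v)=\Big(\int_\Omega q_v^s\,d\mu_v\Big)^{1/s}.
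\]
Thus $A_1(v)=R(v)$ whenever $Mv$ is absolutely continuous.

From now on $u$ is the eigenfunction with $\|u\|_{L^{n+1}(\Omega)}=1$, and $\mu=\mu_u$. A vector $a\in\R^n$ is \emph{admissible} if $a\cdot Du<1$ in $\Omega$. All short vectors are admissible, since $u$ is Lipschitz. For admissible $a$, the \emph{shear} $u_a\in\K(\Omega)$ is defined by
\[
u_a\big(x-u(x)a\big)=u(x);
\]
see Lemma \ref{shear}. Finally, we compare $v\in\K(\Omega)$ with the tangent planes of $u$ through
\[
\rho_v(x)=\sup_{y\in\Omega}\frac{v(y)}{u(x)+Du(x)\cdot(y-x)}\ \geq\ \frac{v(x)}{u(x)}.
\]

\begin{thm}\label{main}
Let $\Omega$ be a bounded open convex domain in $\R^n$ and let $\lambda=\lambda[\Omega]$.

(i) \emph{(Dual variational formula)} We have
\begin{equation}\label{dual}
\lambda=\max_{v\in\K(\Omega)}A_{\frac1{n+2}}(v).
\end{equation}
The maximizers are exactly the positive multiples of the shears $u_a$. The exponent is optimal: $A_s(u_a)>\lambda$ for all $s>\frac1{n+2}$ and all admissible $a\neq0$.

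(ii) \emph{(Rayleigh principle with sharp remainder)} If $v\in\K(\Omega)$ has finite energy, then
\begin{equation}\label{rem}
R(v)\geq\lambda\Big(\int_\Omega\rho_v^{n+1}\,d\mu\Big)\Big(\int_\Omega\rho_v^{-1}\,d\mu\Big)^{n+1}\geq\lambda .
\end{equation}
The first inequality is an equality exactly for the positive multiples of the shears.

(iii) \emph{(Stability of the minimizer)} Let $v\in\K(\Omega)$, $\|v\|_{L^{n+1}(\Omega)}=1$ and $\delta=R(v)/\lambda-1$. Then, with $\kappa=\frac1{2n(n+2)}$,
\begin{gather}
\int_\Omega\big(|v|^{\frac{n+1}2}-|u|^{\frac{n+1}2}\big)^2dx\leq4\delta,\label{hell}\\
\int_\Omega(v-u)^2|u|^{n-1}\,dx\leq\frac{2\delta}{(n+1)(n+2)}\big(1+C(n)\delta^\kappa\big).\label{L2}
\end{gather}
On no domain can the constant $\frac2{(n+1)(n+2)}$ be decreased.

(iv) \emph{(Quantitative uniqueness)} Let $v\in\K(\Omega)$ with $\|v\|_{L^{n+1}(\Omega)}=1$ satisfy
\[
e^{-\e}\Lambda|v|^n\,dx\leq Mv\leq e^{\e}\Lambda|v|^n\,dx
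\]
for some $\Lambda>0$ and $\e\in[0,1]$. Then $|\log(\Lambda/\lambda)|\leq\e$ and $|v-u|\leq C(n)\e|u|$ in $\Omega$.

(v) \emph{(Lipschitz dependence on the domain)} Assume $B_1\subset\Omega\subset B_n$. Let $\Omega'$ be an open convex domain at Hausdorff distance $\e\leq1/2$ from $\Omega$, with normalized eigenfunction $u'$. Extend $u$ and $u'$ by zero. Then
\[
|\lambda[\Omega']-\lambda|+\|u'-u\|_{L^\infty(\R^n)}\leq C(n)\e .
\]
\end{thm}

Theorem \ref{main} will be proved in Section \ref{sec_main}.

\begin{rem}
(a) The case $\e=0$ of (iv) is the uniqueness assertion of \cite[Theorem 1.1]{L1}. Part (v) contains its continuity assertion, because by John's lemma every $\Omega$ has an affine image lying between $B_1$ and $B_n$. The linear rates in (iv) and (v) are attained by shears and by dilations, respectively.

(b) Every test function now encloses the eigenvalue: $A_{1/(n+2)}(v)\leq\lambda\leq R(v)$. On the unit disc, $v=|x|^2-1$ gives $6.82<\lambda\leq8$, whereas the pointwise bound $\inf q_v$ is $4$. Since $\delta\leq R(v)/A_{1/(n+2)}(v)-1$, the estimate (\ref{hell}) also bounds the distance from $v$ to $u$ in terms of $v$ alone.
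\end{rem}

\subsection{The reverse isoperimetric inequality}
The affine invariant $\lambda[\Omega]|\Omega|^2$ is largest for ellipsoids \cite{BNT,L1}. Le \cite[Conjecture 1.5]{L1} conjectured that it is smallest for simplices, and for cubes among centrally symmetric domains. Gu \cite{Gu} recently proved both statements for $n=2$. We obtain their local form in every dimension.

Let $d_{BM}(\Omega,P)$ be the least $t\geq1$ such that an affine image of $\Omega$ lies between $P$ and a translate of $tP$.

\begin{thm}\label{local}
Let $P\subset\R^n$ be an open simplex or cube. Let $\Omega$ be a bounded open convex domain, centrally symmetric if $P$ is a cube. There is $c(n)>0$ such that, if $d_{BM}(\Omega,P)\leq1+c(n)$, then
\[
\lambda[\Omega]|\Omega|^2\geq\Big(1+c(n)\big(d_{BM}(\Omega,P)-1\big)\Big)\lambda[P]|P|^2.
\]
\end{thm}

The corresponding results for the volume product are due to Nazarov-Petrov-Ryabogin-Zvavitch \cite{NPRZ} and Kim-Reisner \cite{KR}. We do not settle the global conjecture for $n\geq3$.

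\subsection{On the proof of Theorem \ref{main} and related results}
The energy $E(v)$ is a multiple of the volume of a set of affine functions (Lemma \ref{energy}). In terms of the Legendre transform this identity is known; see Gu \cite[Section 2]{Gu}, who attributes it to Zhou. We compute this volume in polar coordinates given by the tangent planes of a second convex function $z$.

The key estimate, Proposition \ref{key}, then bounds the harmonic mean of the resulting radial function. Taking $z=u$ gives (\ref{rem}). Exchanging the roles of $u$ and $v$ gives (\ref{dual}).

Brunn-Minkowski type inequalities were brought into this problem by Salani \cite{Sa} and used by Le \cite{L3}; both apply the Pr\'ekopa-Leindler inequality to infimal convolutions. Proposition \ref{key} can be viewed as the first variation of a Borell-Brascamp-Lieb inequality along a different interpolation. Its infinitesimal version is a dimensional Brascamp-Lieb inequality of Nguyen \cite{Ng}. We prove it directly, with the classical device of matching level sets by a one-dimensional transport (see \cite{Ga}).

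The H\"older argument leading to (\ref{dual}) follows Lutwak's treatment of affine surface area \cite{Lu}. Estimate (\ref{L2}) is in the spirit of Bianchi-Egnell \cite{BE}.

\medskip
Throughout, $N=n+1$ and $\|\cdot\|_N$ is the $L^N(dx)$ norm. Positive constants $c,C$ depend only on $n$. We write $h_K$ for the support function of $K$.

Section \ref{sec_pre} collects standard facts. Section \ref{sec_est} contains the estimates. Theorems \ref{main} and \ref{local} are proved in Sections \ref{sec_main} and \ref{sec_loc}.

\section{Preliminaries on the Monge-Amp\`ere equation}\label{sec_pre}

For $v\in\K(\Omega)$, let $v^*(p)=\max_{y\in\overline\Omega}(p\cdot y-v(y))$. We use the following facts.

\begin{itemize}
\item[(F1)] For almost every $p$, the maximizer defining $v^*(p)$ is unique and equals $Dv^*(p)$. It lies in $\Omega$ exactly when $p\in\p v(\Omega)$. The measure $Mv$ is the image under $Dv^*$ of Lebesgue measure on $\p v(\Omega)$; see \cite[Lemma 2.3]{L3}.

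\item[(F2)] The absolutely continuous part of $Mv$ is $\det D^2v\,dx$; see \cite[Section 4]{M}.

\item[(F3)] \emph{(Comparison principle)} Let $O\subset\Omega$ be open and let $v_1,v_2\in C(\overline\Omega)$ be convex. If $Mv_1\geq Mv_2$ in $O$ and $v_1\leq v_2$ on $\p O$, then $v_1\leq v_2$ in $O$; see \cite[Theorem 2.10]{F}.

\item[(F4)] Every finite nonnegative measure on $\Omega$ equals $Mv$ for a unique convex $v\in C(\overline\Omega)$ vanishing on $\p\Omega$. Moreover $|v|^n\leq C(\operatorname{diam}\Omega)^nMv(\Omega)$; see \cite[Theorems 2.8 and 2.13]{F}.

\item[(F5)] \emph{(Minkowski's inequality)} For convex bodies $K$ and $L$, with $\nu$ the outer normal of $K$,
\[
\int_{\p K}h_L(\nu)\,d\mathcal H^{n-1}\geq n|K|^{\frac{n-1}n}|L|^{\frac1n}.
\]
Equality holds only if $K$ and $L$ are homothetic; see \cite[Theorem 7.2.1]{Sc}.

\item[(F6)] $\lambda[\cdot]$ is decreasing under inclusion, and $\lambda[S\Omega]=|\det S|^{-2}\lambda[\Omega]$ for invertible affine maps $S$; see \cite[Proposition 5.8]{L1}.
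\end{itemize}

We call $\Omega$ \emph{normalized} if $B_{1/2}\subset\Omega\subset B_{2n}$. In this case $c\leq\lambda[\Omega]\leq C$. With $d=\dist(\cdot,\p\Omega)$, we also have $|\{d<t\}|\leq Ct$, and convexity gives
\begin{equation}\label{low}
|v|\geq c\|v\|_\infty d,\qquad c\|v\|_\infty\leq\|v\|_N\leq C\|v\|_\infty\qquad\text{for }v\in\K(\Omega).
\end{equation}
Parts (i)--(iv) of Theorem \ref{main} are affine invariant. By John's lemma, we may assume in their proofs that $\Omega$ is normalized.

\section{Estimates}\label{sec_est}

\subsection{The energy as a volume}
We identify the affine function $\ell(y)=b-p\cdot y$ with the point $(p,b)\in\R^N$. For $v\in\K(\Omega)$, let $\mathcal A(v)$ be the set of affine functions that are nonnegative on $\Omega$ and smaller than $|v|$ at some point of $\Omega$. Equivalently,
\begin{equation}\label{Av}
\mathcal A(v)=\{(p,b):\ h_\Omega(p)\leq b<v^*(p)\}.
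\end{equation}

\begin{lem}\label{energy}
For $v\in\K(\Omega)$, we have $E(v)=N|\mathcal A(v)|$.
\end{lem}

\begin{proof}
Let $\zeta=v^*-h_\Omega\geq0$, so that $|\mathcal A(v)|=\int\zeta\,dp$. By (F1), and since $v=0$ on $\p\Omega$,
\[
E(v)=\int_{\R^n}|v(Dv^*)|\,dp=\int_{\R^n}(v^*-p\cdot Dv^*)\,dp=\int_{\R^n}(\zeta-p\cdot D\zeta)\,dp.
\]
For a unit vector $\theta$, the function
\[
\zeta(r\theta)=\max_{y\in\overline\Omega}\big[|v(y)|-r(h_\Omega(\theta)-\theta\cdot y)\big]
\]
is Lipschitz in $r$ and decreases to $0$ as $r\to\infty$. Tonelli's theorem on each ray gives $\int(-p\cdot D\zeta)\,dp=n\int\zeta\,dp$.
\end{proof}

Let $z\in\K(\Omega)$. At a point $x$ where $z$ is differentiable, define
\[
\ell_x(y)=|z(x)|-Dz(x)\cdot(y-x).
\]
Then $\ell_x\geq|z|$ on $\Omega$, with equality at $x$.

\begin{lem}[Polar coordinates]\label{polar}
Let $\mathcal B$ be a Borel set of affine functions that are nonnegative on $\Omega$. Then
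\[
|\mathcal B|\geq\int_\Omega\int_0^\infty\mathbf 1_{\mathcal B}(t\ell_x)\,t^n\,|z(x)|\det D^2z(x)\,dt\,dx,
\]
with equality if $z\in C^2(\Omega)$.
\end{lem}

\begin{proof}
For $p\in\p z(\Omega)$, the function $\ell^p(y)=z^*(p)-p\cdot y$ touches $|z|$ from above at a point of $\Omega$. Hence $\min_\Omega(t\ell^p/|z|)=t$. The map
\[
(p,t)\mapsto t\ell^p=(tp,tz^*(p))
\]
is therefore injective on $\p z(\Omega)\times(0,\infty)$. Its image contains every affine function that is positive on $\overline\Omega$, hence almost all of $\mathcal B$. It is locally Lipschitz, with Jacobian $t^n(z^*-p\cdot Dz^*)=t^n|z(Dz^*)|$. So
\[
|\mathcal B|=\int_{\p z(\Omega)}\int_0^\infty\mathbf 1_{\mathcal B}(t\ell^p)\,t^n\,|z(Dz^*(p))|\,dt\,dp .
\]
If $z$ is differentiable at $x=Dz^*(p)$, then $\ell^p=\ell_x$. We discard all other $p$ and apply (F1) and (F2). Nothing is lost if $z\in C^2(\Omega)$.
\end{proof}

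For an open convex $\Omega'\subset\Omega$ and $v\in\K(\Omega')$, put
\[
\rho_{v,z}(x)=\sup_{y\in\Omega'}\frac{|v(y)|}{\ell_x(y)}\in(0,\infty].
\]
When $\Omega'=\Omega$, we have $\rho_{v,u}=\rho_v$. In general, $t\ell_x\in\mathcal A(v)$ exactly when $t<\rho_{v,z}(x)$. The two lemmas thus give, with the convention $\infty\cdot0=0$,
\begin{equation}\label{Erho}
E(v)\geq\int_\Omega\rho_{v,z}^N\,q_z\,|z|^N\,dx,\qquad\text{with equality if }\Omega'=\Omega\text{ and }z\in C^2(\Omega).
\end{equation}

\subsection{An integral inequality for tangent planes}

\begin{prop}\label{key}
Let $\Omega'\subset\Omega$, $z\in\K(\Omega)$ and $v\in\K(\Omega')$, with $\|z\|_N=\|v\|_N=1$. Then
\[
\int_\Omega\rho_{v,z}^{-1}\,|z|^N\,dx\leq1.
\]
If equality holds, then there is $a\in\R^n$ such that $\{|v|\geq s\}=\{|z|\geq s\}+sa$ for all $s>0$.
\end{prop}

\begin{proof}
Write $w=|z|$, $\rho=\rho_{v,z}$, $S=\max w$ and $S'=\max|v|$. Let
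\[
K_s=\{w\geq s\},\qquad L_t=\{|v|\geq t\},\qquad \alpha(s)=|K_s|,\qquad\beta(t)=|L_t|.
\]
By the Brunn-Minkowski inequality, $\alpha^{1/n}$ and $\beta^{1/n}$ are concave. Thus $\alpha$ is continuous on $[0,S]$, and positive and locally Lipschitz on $(0,S)$. The same holds for $\beta$ on $[0,S']$. The normalization says that
\[
N\int_0^Ss^n\alpha\,ds=N\int_0^{S'}t^n\beta\,dt=1.
\]
Define the increasing bijection $t:[0,S]\to[0,S']$ by
\[
\int_0^{t(s)}\sigma^n\beta(\sigma)\,d\sigma=\int_0^s\sigma^n\alpha(\sigma)\,d\sigma,
\]
and let $r=s/t(s)$. Then $t\in C^1(0,S)$, the function $r$ is bounded, and
\begin{equation}\label{transp}
\big(\beta(t)/\alpha(s)\big)^{1/n}=r\,(t')^{-1/n}.
\end{equation}

{\it Step 1 (The inequality).} By the coarea formula, for almost every $s\in(0,S)$ the function $w$ is differentiable $\mathcal H^{n-1}$-almost everywhere on $\p K_s$, and
\[
\int_{\p K_s}|Dw|^{-1}\,d\mathcal H^{n-1}=-\alpha'(s).
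\]
Let $x\in\p K_s$ be a point of differentiability, with outer normal $\nu=-Dw/|Dw|$. For $\sigma\in(0,S')$ and $y\in L_\sigma$, we have
\[
\sigma/\rho(x)\leq\ell_x(y)=s-|Dw(x)|\,\nu\cdot(y-x).
\]
Hence
\begin{equation}\label{supp}
h_{L_\sigma}(\nu)\leq x\cdot\nu+\frac{s-\sigma/\rho(x)}{|Dw(x)|}.
\end{equation}
Take $\sigma=t(s)$ and integrate over $\p K_s$. By (F5) and (\ref{transp}),
\[
n\alpha\,r(t')^{-1/n}\leq n\alpha-s\alpha'-t\int_{\p K_s}\frac{d\mathcal H^{n-1}}{\rho|Dw|}.
\]
Multiply by $s^N/t=s^nr$, and use the identity
\[
(s^Nr\alpha)'=s^Nr\alpha'+s^n\alpha\,[(N+1)r-r^2t'].
\]
Since $t'+n(t')^{-1/n}\geq N$, we obtain
\begin{align*}
s^N\int_{\p K_s}\frac{d\mathcal H^{n-1}}{\rho|Dw|}
&\leq s^n\alpha\Big[2Nr-r^2\big(t'+n(t')^{-1/n}\big)\Big]-(s^Nr\alpha)'\\
&\leq Ns^n\alpha\,\big[1-(1-r)^2\big]-(s^Nr\alpha)'.
\end{align*}
Integrate over $(0,S)$. The last term contributes $-S^N(S/S')|K_S|$. In the interior of $K_S$ we have $\ell_x\equiv S$ and $1/\rho=S/S'$, so this contribution equals $-\int_{K_S}w^N/\rho\,dx$. Therefore
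\[
\int_\Omega\frac{w^N}\rho\,dx\leq1-N\int_0^Ss^n\alpha\,(1-r)^2\,ds\leq1.
\]

{\it Step 2 (The equality case).} If equality holds, then $r\equiv1$, so $S=S'$ and $\alpha=\beta$. By the equality case of (F5) and continuity, $L_s=K_s+k(s)$ for all $s\in(0,S)$ and some vectors $k(s)$. The function $k$ is locally Lipschitz, because $h_{K_s}$ and $h_{L_s}$ are concave in $s$.

For almost every $s$ and almost every $x\in\p K_s$, inequality (\ref{supp}) is an equality at $\sigma=s$. Take such $s$ and $x$, with $k$ differentiable at $s$. Since $w$ is concave and differentiable at $x$,
\[
h_{K_\sigma}(\nu)=x\cdot\nu+\frac{s-\sigma}{|Dw(x)|}+o(|s-\sigma|).
\]
Comparing the values and the $\sigma$-derivatives of the two sides of (\ref{supp}) at $\sigma=s$, we get
\[
k(s)\cdot\nu=s\,\frac{1-1/\rho}{|Dw|},\qquad k'(s)\cdot\nu=\frac{1-1/\rho}{|Dw|}.
\]
These normals $\nu$ span $\R^n$. Hence $sk'=k$ almost everywhere, and $k(s)=sa$ for a fixed vector $a$. The case $s=S$ follows by taking intersections.
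\end{proof}

\subsection{Estimates for the inverse Monge-Amp\`ere operator}
Let $\Omega$ be normalized and let $w=|u|$. For a bounded Borel function $f\geq0$, let $Tf\geq0$ be the concave function given by (F4), with
\[
M(-Tf)=\lambda f^n\,dx\quad\text{in }\Omega,\qquad Tf=0\quad\text{on }\p\Omega.
\]
Then $Tw=w$, and $T$ is monotone and positively homogeneous. By (F2) and the concavity of $\det^{1/n}$, we have $M(-Tf-Tg)\geq\lambda(f+g)^n\,dx$. So (F3) gives $T(f+g)\leq Tf+Tg$, and consequently
\begin{equation}\label{Tdiff}
|Tf-Tg|\leq T|f-g|.
\end{equation}

The barriers in the first part of the next lemma are those of \cite{C,L1,L2}.

\begin{lem}\label{smooth}
(i) For $j=0,\dots,n-1$, we have $T(d^{j/n})\leq Cd^{(j+1)/n}$. In particular,
\[
cd\leq w\leq Cd\qquad\text{and}\qquad T^n1\leq Cw .
\]
(ii) Let $\tau=\frac1{n(n+2)}$. For bounded $g\geq0$,
\[
T(gw)\leq C\|g\|_\infty^{1-\tau}\|g\|_{L^1(\mu)}^\tau\,w .
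\]
\end{lem}

\begin{proof}
(i) Fix $x^*\in\Omega$. Choose coordinates with $0\in\p\Omega$, $\Omega\subset\{x_n>0\}$ and $x^*=(0,d(x^*))$. Then $d\leq x_n$ in $\Omega$. The function $\phi=x_n^b(|x'|^2+B)-B'x_n$ satisfies
\[
\det D^2\phi=2^{n-1}x_n^{nb-2}\big[b(b-1)B-b(b+1)|x'|^2\big].
\]
Take $b=(j+1)/n$ if $j\leq n-2$, and $b=1+1/n$ if $j=n-1$. Choose $B$ of the sign of $b-1$ with $|B|$ large, and then $B'$ large. Then $\phi$ is convex, $\phi\leq0$ and $\det D^2\phi\geq cd^j$ in $\Omega$. By (F3),
\[
T(d^{j/n})(x^*)\leq C|\phi(x^*)|\leq Cd(x^*)^{(j+1)/n}.
\]
Iterating gives $T^n1\leq Cd$, and so $w=T^nw\leq Cd$. The bound $w\geq cd$ comes from (\ref{low}).

(ii) We may assume $\|g\|_\infty=1$ and $\sigma=\|g\|_{L^1(\mu)}>0$. For $\eta>0$, let $f=gw\mathbf 1_{\{w>\eta\}}$. Then $\int f^n\,dx\leq\sigma/\eta$, so by (F4)
\[
Tf\leq m:=C(\sigma/\eta)^{1/n}.
\]
Thus $Tf\leq mw/\eta$ on $\{w\geq\eta\}$. The same bound holds on $\{w<\eta\}$ by (F3), because $M(-Tf)$ vanishes there.

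On the other hand, $gw-f\leq\eta^{1/n}w^{(n-1)/n}$. By (i), $T(gw-f)\leq C\eta^{1/n}w$. Add the two bounds and take $\eta=\sigma^{1/(n+2)}$.
\end{proof}

By convexity, part (i) also gives $|Du|\leq w/d\leq C$, the Lipschitz estimate of \cite{L2}.

\section{Proof of Theorem \ref{main}}\label{sec_main}
In this section $\Omega$ is normalized and $w=|u|$. By (\ref{EP}), $D^2u$ is positive definite in $\Omega$.

\subsection{Shears of the eigenfunction}

\begin{lem}\label{shear}
For $a\in\R^n$, let $\Phi(x)=x+w(x)a$ and $J=1+a\cdot Dw$.

(i) If $a$ is admissible, then $u_a=u\circ\Phi^{-1}$ belongs to $\K(\Omega)$, and
\[
\|u_a\|_N=1,\qquad\int_\Omega J\,d\mu=1,\qquad\rho_{u_a}=J^{-1},\qquad q_{u_a}\circ\Phi=\lambda J^{-n-2}.
\]
(ii) If $v\in\K(\Omega)$ and $\{|v|\geq s\}=\{w\geq s\}+sa$ for all $s>0$, then $a$ is admissible and $v=u_a$.
\end{lem}

\begin{proof}
We may assume $a\neq0$.

(i) Admissibility means $J>0$. Then $\Phi$ is increasing on each chord of $\Omega$ parallel to $a$, and it fixes the endpoints. So $\Phi$ is a homeomorphism of $\overline\Omega$ and a diffeomorphism of $\Omega$, with Jacobian $J$.

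On each such chord, $\{w\geq s\}$ is a segment at whose ends $w=s$. Hence $\{|u_a|\geq s\}=\{w\geq s\}+sa$. The region under the graph of $|u_a|$ is thus a linear image of the region under the graph of $w$. It follows that $u_a$ is convex, and that
\[
\int_\Omega J\,d\mu=\|u_a\|_N^N=1.
\]

For the tangent planes $\ell_x$ of $w$, we have
\[
\ell_x(\Phi(y))=\ell_x(y)+(J(x)-1)w(y)\geq J(x)\,|u_a(\Phi(y))|,
\]
with equality at $y=x$. This gives $\rho_{u_a}=1/J$.

Finally, the chain rule gives $Du_a\circ\Phi=Du/(1-a\cdot Du)$. The map $p\mapsto p/(1-a\cdot p)$ has Jacobian $(1-a\cdot p)^{-n-1}$. Therefore $(\det D^2u_a)\circ\Phi=J^{-n-2}\det D^2u$.

(ii) The hypothesis gives $v\circ\Phi=u$. Thus $\Phi(x)$ determines $w(x)$, and then $x$, so $\Phi$ is injective. It fixes the endpoints of each chord parallel to $a$, so it is increasing there, and $J\geq0$. Since $J$ is strictly decreasing along these chords, $J>0$ in $\Omega$.
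\end{proof}

\subsection{The dual formula and the remainder term}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
By homogeneity, we may assume $\|v\|_N=1$.

(i) Apply (\ref{Erho}) and Proposition \ref{key} to $\rho=\rho_{u,v}$, so that the tangent planes are those of $v$. This gives
\[
\int_\Omega\rho^Nq_v\,d\mu_v\leq E(u)=\lambda,\qquad\int_\Omega\rho^{-1}\,d\mu_v\leq1.
\]
In particular, $q_v=0$ almost everywhere on $\{\rho=\infty\}$. By H\"older's inequality,
\[
\int_\Omega q_v^{\frac1{N+1}}\,d\mu_v\leq\Big(\int_\Omega\rho^Nq_v\,d\mu_v\Big)^{\frac1{N+1}}\Big(\int_\Omega\rho^{-1}\,d\mu_v\Big)^{\frac N{N+1}}\leq\lambda^{\frac1{N+1}}.
\]
Equality forces $\int\rho^{-1}\,d\mu_v=1$. Then $v$ is a shear of $u$, by Proposition \ref{key} and Lemma \ref{shear} (ii).

Conversely, Lemma \ref{shear} (i) and the change of variables $\Phi$ give
\begin{equation}\label{As}
A_s(u_a)^s=\lambda^s\int_\Omega J^{1-s(n+2)}\,d\mu .
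\end{equation}
For $s=\frac1{n+2}$ this equals $\lambda^s$. For larger $s$ and $a\neq0$ it exceeds $\lambda^s$ by Jensen's inequality, because $J$ is nonconstant with mean $1$.

(ii) Now use the tangent planes of $u$. By (\ref{Erho}) and Proposition \ref{key},
\begin{equation}\label{two}
R(v)=\lambda\int_\Omega\rho_v^N\,d\mu,\qquad\int_\Omega\rho_v^{-1}\,d\mu\leq1.
\end{equation}
This proves the first inequality in (\ref{rem}). The second is Jensen's inequality. The first is an equality exactly when $\int\rho_v^{-1}\,d\mu=1$. By Proposition \ref{key} and Lemma \ref{shear}, this happens exactly for shears.
\end{proof}

\subsection{Stability of the minimizer}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
We may assume $\delta<\infty$. Let $\gamma=v/u$ and $\rho=\rho_v\geq\gamma$, and set
\[
\Theta(t)=t^N+\frac Nt-(N+1).
\]
By (\ref{two}) and $\int\gamma^N\,d\mu=1$,
\begin{equation}\label{budget}
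\int_\Omega\Theta(\rho)\,d\mu\leq\delta,\qquad\int_\Omega(\rho^N-\gamma^N)\,d\mu=\delta .
\end{equation}

{\it Step 1 (Proof of (\ref{hell})).} We have
\[
\Theta(t)\geq t^N-1-N\log t\geq(t^{N/2}-1)^2,\qquad(\rho^{N/2}-\gamma^{N/2})^2\leq\rho^N-\gamma^N.
\]
So (\ref{budget}) and the triangle inequality give $\|\gamma^{N/2}-1\|_{L^2(\mu)}\leq2\sqrt\delta$, which is (\ref{hell}). In particular,
\begin{equation}\label{crude}
\int_\Omega(\gamma-1)^2\,d\mu\leq4\delta .
\end{equation}
The left-hand sides of (\ref{crude}) and (\ref{L2}) coincide. It therefore remains to prove (\ref{L2}) for $0<\delta\leq c$. Put $\eta=\delta^\kappa$, and note that $\kappa=\tau/2$.

{\it Step 2 (Bound $\gamma$ from below).} Let $O=\{\gamma<1-\delta^{1/4}\}$. By (\ref{crude}), $\mu(O)\leq4\delta^{1/2}$. Let $z=-T(w\mathbf 1_O)$. Then $M(v+z)\geq Mz=Mu$ in $O$, and $v+z\leq(1-\delta^{1/4})u$ on $\p O$. By (F3), the last inequality also holds in $O$. Lemma \ref{smooth} (ii) gives $|z|\leq C\eta w$. Hence
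\begin{equation}\label{below}
\gamma\geq1-C\eta\quad\text{in }\Omega .
\end{equation}

{\it Step 3 (The set where $\gamma$ is large).} Let $G=\{\gamma>1+3\eta\}$. Take $y\in G$ and put $b=|v(y)|-w(y)$, so that $b>3\eta w(y)$. Consider the affine functions
\[
\ell=(1+2\eta)\ell_y+\ell',\qquad\text{where $\ell'$ is affine and }0<\ell'<b/3\text{ on }\Omega.
\]
They form a set of measure at least $cb^N$. Each satisfies $\ell\geq(1+2\eta)w$ and $\ell(y)<|v(y)|$. So if $\ell=t\ell_x$, then $1+2\eta\leq t<\rho(x)$.

For $t\geq1+2\eta$, we have $\Theta(t)\geq(t^{N/2}-1)^2\geq\frac\eta2(t^N-1)$. By the equality case of Lemma \ref{polar} and by (\ref{budget}),
\[
cb^N\leq\frac\lambda N\int_{\{\rho>1+2\eta\}}(\rho^N-1)\,d\mu\leq\frac{C\delta}\eta .
\]
With $b_0=C(\delta/\eta)^{1/N}$, we conclude that $|v|-w\leq b_0$ and $w\leq b_0/\eta$ on $G$. As $w\geq cd$, this gives $|G|\leq Cb_0/\eta$. Thus
\begin{equation}\label{bad}
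\int_G(\gamma-1)^2\,d\mu\leq Cb_0^{n+2}\eta^{-n}\leq C\delta^{1+1/N}\eta^{-n-2}\leq C\delta\eta .
\end{equation}
The last step uses $(n+3)\kappa\leq1/N$.

{\it Step 4 (Proof of (\ref{L2})).} For $t\geq1-C\eta$,
\[
\Theta'(t)=Nt^n(1-t^{-N-1})\geq-C\eta\,Nt^n.
\]
By (\ref{below}), it follows that $\Theta(\gamma)\leq\Theta(\rho)+C\eta(\rho^N-\gamma^N)$. Hence $\int\Theta(\gamma)\,d\mu\leq(1+C\eta)\delta$.

Outside $G$ we have $|\gamma-1|\leq C\eta$. Since $\Theta(1)=\Theta'(1)=0$ and $\Theta''(1)=N(N+1)$,
\[
\Theta(\gamma)\geq\frac{N(N+1)}2(1-C\eta)(\gamma-1)^2\quad\text{in }\Omega\setminus G.
\]
Together with $\Theta\geq0$ and (\ref{bad}), this proves (\ref{L2}).

{\it Step 5 (Optimality).} Let $v=u_{te}$, where $e$ is a unit vector and $t\to0$, and write $\p_eu=e\cdot Du$. By Lemma \ref{shear} and (\ref{two}),
\[
\delta=\int_\Omega J^{-N}\,d\mu-1=\frac{N(N+1)}2\,t^2\int_\Omega(\p_eu)^2\,d\mu+O(|t|^3).
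\]
Differentiating the definition of $u_{te}$ gives $(\gamma-1)/t\to\p_eu$ pointwise. By Fatou's lemma,
\[
\liminf_{t\to0}\frac1\delta\int_\Omega(\gamma-1)^2\,d\mu\geq\frac2{N(N+1)}.\qedhere
\]
\end{proof}

\subsection{Quantitative uniqueness and dependence on the domain}

\begin{proof}[Proof of Theorem \ref{main} (iv)]
Here $Mv$ is absolutely continuous and $|\log(q_v/\Lambda)|\leq\e$. By (i),
\[
e^{-\e}\Lambda\leq A_{\frac1{n+2}}(v)\leq\lambda\leq A_1(v)\leq e^\e\Lambda,
\]
so $|\log(\Lambda/\lambda)|\leq\e$. Hoeffding's lemma, followed by Jensen's inequality, gives
\[
A_1(v)\leq e^{\e^2/2}\exp\int_\Omega\log q_v\,d\mu_v\leq e^{\e^2/2}A_{\frac1{n+2}}(v)\leq e^{\e^2/2}\lambda.
\]
Thus $\delta\leq\e^2$. By (\ref{crude}), the ratio $\gamma=v/u$ satisfies $\|\gamma-1\|_{L^1(\mu)}\leq2\e$.

By (F3), we have $e^{-2\e/n}T|v|\leq|v|\leq e^{2\e/n}T|v|$. Iterating the upper bound $n$ times and using Lemma \ref{smooth} (i), we get $|v|\leq Cw$. So $D=\|\gamma-1\|_\infty$ is finite, and $\big||v|-T|v|\big|\leq C\e w$. By (\ref{Tdiff}) and Lemma \ref{smooth} (ii),
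\[
\big|T|v|-w\big|\leq T(|\gamma-1|w)\leq CD^{1-\tau}\e^\tau w .
\]
Therefore $D\leq C\e+CD^{1-\tau}\e^\tau$, which implies $D\leq C\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (v)]
We have $(1-\e)\Omega\subset\Omega'\subset(1+\e)\Omega$. The bound on the eigenvalues follows from (F6). The domain $\Omega'$ is normalized, so $u'$ is bounded by $C$ and is $C$-Lipschitz on $\R^n$. We may thus assume $\e\leq c$.

Put $\Omega''=(1+\e)^{-1}\Omega'$ and $f(x)=|u'((1+\e)x)|$. Then
\[
(1-2\e)\Omega\subset\Omega''\subset\Omega,\qquad\big\|f-|u'|\big\|_\infty\leq C\e,\qquad f\leq Cd\leq Cw.
\]
In particular, $Tf\leq Cw\leq C\e$ on $\overline\Omega\setminus\Omega''$. In $\Omega''$ we have $M(-f)=\lambda[\Omega'']f^n\,dx$. With $m=(\lambda/\lambda[\Omega''])^{1/n}=1+O(\e)$, the comparison principle gives
\[
mf\leq Tf\leq mf+C\e\quad\text{in }\Omega''.
\]
Hence $|Tf-f|\leq C\e$ in $\Omega$.

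Let $f_k=T^kf$. By (\ref{Tdiff}), $|f_{k+1}-f_k|\leq C\e\,T^k1$ for $0\leq k\leq n$. So $v=-f_{n+1}\in\K(\Omega)$ satisfies
\[
\|v-u'\|_{L^\infty(\R^n)}\leq C\e,\qquad\|v\|_N=1+O(\e),\qquad\big|f_n-|v|\big|\leq C\e w\leq C\e|v|.
\]
The last estimate uses Lemma \ref{smooth} (i) and (\ref{low}). Since $Mv=\lambda f_n^n\,dx$, part (iv) applies to $v/\|v\|_N$ with $C\e$ in place of $\e$. It gives $\|v-u\|_\infty\leq C\e$, and the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{sec_loc}

\begin{proof}[Proof of Theorem \ref{local}]
We may take $P$ regular, centered at the origin, and of inradius $1$. Write $P=\bigcap_F\{b_F\cdot x<1\}$, where $F$ runs over the facets. Let $c_F$ be the centroid of $F$, and let $d_F(x)=1-b_F\cdot x$. Let $V$ be the number of vertices of $P$. Each vertex $\xi$ lies on $n$ facets, and the symmetry group of $P$ acts transitively on the $nV$ pairs $(\xi,F)$ with $\xi\in F$.

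{\it Step 1 (Choice of position).} Choose a simplex of least volume containing $\Omega$. In the case of the cube, choose instead a parallelepiped of least volume among those centered at the origin. After an affine map, this polytope is $P$.

We claim that $c_F\in\overline\Omega$ for every $F$. If not, some linear function $y\mapsto e\cdot y$ is negative on $F\cap\overline\Omega$ and positive at $c_F$. Replace $b_F$ by $b_F+te$; for the cube, also replace $-b_F$ by $-(b_F+te)$. For small $t>0$, the new polytope contains $\Omega$ and has smaller volume, a contradiction.

Let $\e$ be the least number such that $(1-\e)P\subset\Omega$. We may assume $\e>0$. By the minimality of $\e$, some vertex of $P$ is at distance at least $c\e$ from $\Omega$, so $|P\setminus\Omega|\geq c\e^n$. Since $|P|\leq d_{BM}(\Omega,P)^n|\Omega|$, the number $\e$ is as small as we wish if $c(n)$ is small. Also $d_{BM}(\Omega,P)\leq(1-\e)^{-1}$. It therefore suffices to prove that, for small $\e$,
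\begin{equation}\label{goal}
\lambda[\Omega]|\Omega|^2\geq(1+c\e)\lambda[P]|P|^2.
\end{equation}
Below, $o(\cdot)$ refers to $\e\to0$ and is uniform in $\Omega$.

For $\xi\in F$, let $s_{\xi,F}$ be the minimum of $d_F$ on $\overline\Omega\cap\overline{B_{\sqrt\e}(\xi)}$, attained at a point $x_{\xi,F}$. Testing with $(1-\e)\xi$ shows that $0\leq s_{\xi,F}\leq\e$. Set
\[
S=\frac2V\sum_{(\xi,F)}s_{\xi,F},\qquad\Gamma=\frac{\lambda[\Omega]}{\lambda[P]}-1.
\]
By (F6), $0\leq\Gamma\leq C\e$.

{\it Step 2 (Lower bounds for $\Gamma$).} Let $u$ and $v$ be the normalized eigenfunctions of $P$ and $\Omega$. Let $\lambda=\lambda[P]$, and let $\Sigma=Du(P)$, a bounded open neighborhood of the origin. Define $d\sigma=\frac N\lambda\mathbf 1_\Sigma\,dp$.

We split $\mathcal A(v)$ into two parts. The first consists of the functions that are nonnegative on $P$. By Lemma \ref{polar}, Jensen's inequality and Proposition \ref{key}, its measure is
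\[
\frac\lambda N\int_P\rho_{v,u}^N\,d\mu\geq\frac\lambda N.
\]
By (\ref{Av}), the second part is $\{(p,b):h_\Omega(p)\leq b<\min(h_P(p),v^*(p))\}$.

Let $Z\subset\Sigma$ be compact. By the strict convexity of $u$, we have $u^*>h_P$ on $Z$. By Theorem \ref{main} (v), also $v^*>h_P$ on $Z$ once $\e$ is small depending on $Z$. Lemma \ref{energy} then yields
\begin{equation}\label{gain}
\Gamma\geq\int_Z(h_P-h_\Omega)\,d\sigma .
\end{equation}

Next we compute the moments of $\sigma$. Since $u^*=h_P$ outside $\Sigma$, Lemma \ref{energy} gives $\int(u^*-h_P)\,d\sigma=1$. A change of variables and an integration by parts give
\[
\int u^*\,d\sigma=N\int_P(x\cdot Du+|u|)|u|^n\,dx=n+N.
\]
Hence $\int h_P\,d\sigma=2n$.

On the normal cone $C_\xi$ at the vertex $\xi$, write $p=\sum_{F\ni\xi}t_Fb_F$ with $t_F\geq0$. There,
\[
h_P(p)=\sum_{F\ni\xi}t_F,\qquad h_P(p)-h_\Omega(p)=\min_{x\in\overline\Omega}\sum_{F\ni\xi}t_F\,d_F(x).
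\]
By uniqueness, $u$ and $\sigma$ have the symmetries of $P$. So $\int_{C_\xi}t_F\,d\sigma=2/V$ for every pair $(\xi,F)$.

Now take $Z$ inside the union of the interiors of the cones $C_\xi$. On $P$, we have $\sum_{F\ni\xi}d_F(x)\geq c|x-\xi|$. For $p\in Z\cap C_\xi$, the minimum above is therefore attained within distance $C(Z)\e$ of $\xi$. For small $\e$, this implies
\[
h_P(p)-h_\Omega(p)\geq\sum_{F\ni\xi}t_F\,s_{\xi,F}.
\]
At the vertex lying at distance at least $c\e$ from $\Omega$, we also have $h_P(p)-h_\Omega(p)\geq c\e\min_Ft_F$. We insert the first bound in (\ref{gain}) and let $Z$ exhaust almost all of $\Sigma$. We insert the second bound with one fixed $Z$. The result is
\begin{equation}\label{Gam}
\Gamma\geq S-o(\e),\qquad\Gamma\geq c\e .
\end{equation}

{\it Step 3 (Lower bound for the volume).} Let $g=\|\cdot\|_\Omega-1$, where $\|\cdot\|_\Omega$ is the gauge of $\Omega$. The function $g$ is convex, $0\leq g\leq2\e$ on $\p P$, and $g(c_F)=0$. The point $y_{\xi,F}=x_{\xi,F}/(1-s_{\xi,F})$ lies in the hyperplane of $F$, and
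\[
|y_{\xi,F}-\xi|\leq C\sqrt\e,\qquad g(y_{\xi,F})\leq s_{\xi,F}+O(\e^2).
\]

Fix a facet $F$, and let $m$ be its number of vertices. For $x\in F$, let $\theta_\xi(x)$ be the barycentric coordinates of $x$ if $F$ is a simplex, and its multilinear coordinates if $F$ is a cube. They are positive in the relative interior of $F$, they sum to $1$, and $x=\sum\theta_\xi(x)\xi$. Put
\[
\beta_\xi=\theta_\xi-\tfrac12\min_{\xi'}\theta_{\xi'},\qquad\beta_0=\tfrac m2\min_{\xi'}\theta_{\xi'}.
\]
Then $x=\beta_0c_F+\sum\beta_\xi\xi$ is a convex combination. By symmetry, each $\beta_\xi$ has mean $(1-c_0)/m$ over $F$, for some $c_0=c_0(n)>0$.

The vertices of $F$ affinely span its hyperplane. So, for $x$ in a compact subset of the relative interior of $F$, we can also write $x$ as a convex combination
\[
x=\beta_0c_F+\sum_\xi(\beta_\xi+o(1))\,y_{\xi,F}.
\]
By convexity, $g(x)\leq\sum_\xi\beta_\xi s_{\xi,F}+o(\e)$ on such a subset. On the rest of $F$ we use $g\leq2\e$. Averaging over $F$, and then over the $nV/m$ facets, we find that the mean of $g$ over $\p P$ is at most $(1-c_0)S/(2n)+o(\e)$.

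The ratio $|\Omega|/|P|$ is the mean over $\p P$ of $(1+g)^{-n}$, and $(1+g)^{-n}\geq1-ng$. Hence
\begin{equation}\label{vol}
|\Omega|^2/|P|^2\geq1-(1-c_0)S-o(\e).
\end{equation}

{\it Step 4 (Conclusion).} By (\ref{Gam}) and (\ref{vol}),
\[
\frac{\lambda[\Omega]|\Omega|^2}{\lambda[P]|P|^2}\geq1+\Gamma-(1-c_0)S-o(\e)\geq1+c_0\Gamma-o(\e)\geq1+c\e
\]
for small $\e$. This is (\ref{goal}).
\end{proof}

\end{document}
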